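\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\por}{por}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ldens}{\underline{dens}}
\DeclareMathOperator{\udens}{\overline{dens}}
\def\1{\mathbf 1}
\def\e{\varepsilon}
\def\N{\mathbb N}
\def\R{\mathbb R}

\begin{document}

\title[Mean porosities at all points and for all parameters]
{Mean porosities of Mandelbrot percolation at all points and for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the mean porosities of the $k$-adic Mandelbrot percolation set and of its natural measure. Almost surely, at almost every point, they exist and coincide for every hole size. This removes the exceptional set from a theorem of Berlinkov and J\"arvenp\"a\"a. We then show that, almost surely, the lower and upper mean porosities of the set agree with those of the measure at \emph{every} point, unless the hole size is a rational number in $(0,1)$ with denominator coprime to $k$. For each such number, they differ on a set of full dimension. We also determine the discontinuities of the typical mean porosity and prove a version of the first result for random self-similar sets.
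\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Mean porosity records how often holes of a given relative size are seen as one zooms in on a point. Koskela and Rohde \cite{KR} introduced it for sets and used it to bound their dimensions. For a measure, a hole is only required to carry a small fraction of the surrounding mass. This idea is due to Eckmann and E. and M. J\"arvenp\"a\"a \cite{EJJ}, and its mean version to Beliaev and Smirnov \cite{BS}. A measure is at least as porous as its support, but it may be much more so: a mean porous measure need not be approximable by mean porous sets \cite{BJJKRSS}.

For Mandelbrot percolation, the study of porosities began with E. and M. J\"arvenp\"a\"a and Mauldin \cite{JJM}. Chen, Ojala, Rossi and Suomala \cite{CORS} estimated the dimensions of the sets where the lower and upper porosities of the limit set are atypical. The work closest to ours is that of Berlinkov and J\"arvenp\"a\"a \cite{BJ}. Their main result \cite[Theorems 4.5 and 4.11]{BJ} says that, at typical points, the $\alpha$-mean porosities of the limit set and of its natural measure exist and agree, provided that $\alpha$ avoids a certain countable set $D$. They computed the upper mean porosity of the set for every $\alpha$, showed that $D$ can be non-empty, and left open whether the mean porosity exists for $\alpha\in D$ (see \cite[Propositions 4.4 and 4.6, Remark 4.7]{BJ}).

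Their theorem thus excludes a set of parameters and a set of points. We show that no parameter has to be excluded (Theorem~\ref{typical}), and we determine exactly when no point has to be excluded from the comparison. Let $k$ be the subdivision parameter and let
\[
\Pi_k=\Bigl\{\frac a{k^r-1}\Bigm| a,r\in\N,\ a<k^r-1\Bigr\}
\]
be the set of rational numbers in $(0,1)$ with denominator coprime to $k$. Our main result is that, almost surely, the set and the measure have the same lower and the same upper $\alpha$-mean porosity at \emph{all} points and for \emph{all} $\alpha\notin\Pi_k$ (Theorem~\ref{everywhere}). This is optimal: for each $\alpha\in\Pi_k$, both equalities fail on a subset of full Hausdorff dimension (Theorem~\ref{sharp}). When $k=2$, for instance, they hold everywhere for $\alpha=\frac12$ and $\alpha=\frac16$, but not for $\alpha=\frac13$.

We also identify $D$. It is empty if the limit set has dimension at most one, and otherwise it consists of the $k$-adic rationals in $(0,1)$ (Theorem~\ref{jumps}). In particular, $D$ is disjoint from $\Pi_k$. Finally, an extension to random self-similar sets was anticipated in \cite[Remark 4.15]{BJ}. We prove one, at typical points and for all parameters, for the mean porosity defined with Euclidean balls (Theorem~\ref{selfsimilar}).

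The results on typical points come from the ergodic theorem for the Peyri\`ere measure. This is a well-established method (see \cite{KP,PZ,FJ}), and ergodic theory was applied to porosity in \cite{KSS}. The result on all points needs different arguments. The main tool is Theorem~\ref{boxes}: if some member of a given, possibly uncountable, family of boxes misses the limit set, then almost surely some member misses a finite stage of the construction.

Sections~\ref{perco} and \ref{porosities} contain the background on the process and on mean porosities. Theorem~\ref{boxes} is proved in Section~\ref{vacant}, and the results on porosities in Section~\ref{results}.

\section{Mandelbrot percolation}\label{perco}

Fix integers $m\ge1$ and $k\ge2$ and a number $k^{-m}<p<1$. Define $d$ by $k^d=pk^m$. Let $I=\{0,\dots,k-1\}^m$. Finite sequences of letters from $I$ are called words and infinite ones rays. We write $|\sigma|$ for the length of a word, $\sigma\tau$ for concatenation, $\eta|_n$ for the prefix of length $n$, and $[\sigma]$ for the set of rays beginning with $\sigma$. Put
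\[
f_\sigma(y)=\sum_{j\le|\sigma|}\sigma_jk^{-j}+k^{-|\sigma|}y,\quad
J_\sigma=f_\sigma([0,1]^m),\quad x(\eta)=\sum_{j\ge1}\eta_jk^{-j}.
\]
We call $J_\sigma$ a cube of level $|\sigma|$. All cubes have sides parallel to the axes. A $k$-adic hyperplane is a set $\{y\mid y_i=ak^{-n}\}$ with $a\in\mathbb Z$ and $n\in\N$.

Let $\Omega$ be the space of functions $\omega$ that give each non-empty word a label $0$ or $1$. Under the probability measure $P$, the labels are independent and equal $1$ with probability $p$. Let $\mathcal F_n$ be generated by the labels of words of length at most $n$, and define $\omega^\sigma\in\Omega$ by $\omega^\sigma(\tau)=\omega(\sigma\tau)$. A word or a ray is \emph{chosen} if all its non-empty finite prefixes have label $1$. Let $K^n_\omega$ be the union of the cubes $J_\sigma$ over chosen $\sigma\in I^n$. The limit set is
\[
K_\omega=\bigcap_nK_\omega^n=\{x(\eta)\mid\eta\text{ is chosen}\}.
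\]

The following facts are classical (see \cite{AN,MW}). The martingale $W_n=k^{-nd}\card\{\sigma\in I^n\mid\sigma\text{ is chosen}\}$ converges almost surely to a limit $X$ with mean $1$; we set $X=0$ where it diverges. Almost surely on $\{K_\omega\ne\emptyset\}$, we have $X>0$ and $\dim_HK_\omega=d$. With $X_\sigma=X(\omega^\sigma)$, the formula
\[
\mu_\omega[\sigma]=k^{-|\sigma|d}X_\sigma\1_{\{\sigma\text{ is chosen}\}}
\]
almost surely defines a measure on $I^\N$. Its image $\nu_\omega$ under $\eta\mapsto x(\eta)$ is the \emph{natural measure}, and its support is $K_\omega$. The expectation of $\nu_\omega$ is Lebesgue measure on $[0,1]^m$, so almost surely all $k$-adic hyperplanes are $\nu_\omega$-null. In statements about $P$-almost all $\omega$, we assume that these properties hold for every $\omega^\sigma$.

Hoeffding's lemma gives
$E_P[e^{tW_{n+1}}\mid\mathcal F_n]\le\exp((t+k^{2m-nd}t^2)W_n)$.
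By iteration and Fatou's lemma, $E_P[e^{tX}]\le e^{2t}$ for small $t>0$. By the Borel--Cantelli lemma, there is a constant $c_0$ such that, almost surely,
\begin{equation}\label{linear}
X_\sigma\le c_0|\sigma|\quad\text{for all but finitely many }\sigma.
\end{equation}

The chosen cubes touching a given face of $[0,1]^m$ form a branching process with mean $k^{d-1}$. Hence, if $d\le1$, then almost surely $K_\omega$ meets no $k$-adic hyperplane. If $d>1$, then by Harris's inequality $K_\omega$ meets all $2m$ faces with positive probability.

Next we recall the decomposition of the process along a ray (compare \cite{KP,LPP}). A \emph{step} is a pair $(i,\zeta)$, where $i\in I$ and $\zeta$ is a labelling of the non-empty words that do not begin with $i$. Let $S$ be the space of steps, and let $\rho$ be the law on $S$ under which $i$ is uniform and the labels are distributed as under $P$. If $\eta$ is chosen for $\omega$, the $j$th step $\xi_j$ of $(\eta,\omega)$ consists of $\eta_j$ and the corresponding restriction of $\omega^{\eta|_{j-1}}$. This identifies the set of pairs $(\eta,\omega)$ with $\eta$ chosen with $S^\N$, and the shift on $S^\N$ becomes
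\[
T(\eta,\omega)=(\eta_2\eta_3\dots,\omega^{\eta_1}).
\]
In the same way, a chosen word of length $n$ has $n$ steps. For a Borel set $A\subset S^n$, summation over $I^n$ gives
\begin{equation}\label{manytoone}
E_P\bigl[\card\{\text{chosen }\sigma\in I^n\text{ with steps in }A\}\bigr]=k^{nd}\rho^n(A).
\end{equation}

The Peyri\`ere measure is $dQ(\eta,\omega)=d\mu_\omega(\eta)\,dP(\omega)$. For $\sigma\in I^n$ and $G\in\mathcal F_n$, we have $Q([\sigma]\times G)=k^{-mn}P(G\mid\sigma\text{ is chosen})$. Thus $Q=\rho^\N$, so $Q$ is $T$-invariant and ergodic.

We write $\ldens$ and $\udens$ for the lower and upper densities of subsets of $\N$. All rays can be controlled at once by a first moment bound, familiar from branching random walks.

\begin{lemma}\label{allrays}
Let $g\colon S^n\to[0,\infty)$ be a Borel function. Almost surely, for all chosen rays,
\[
\limsup_{N\to\infty}\frac1N\sum_{j=1}^Ng(\xi_j,\dots,\xi_{j+n-1})\le nd\log k+\log\int e^g\,d\rho^n.
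\]
In particular, given a Borel set $A\subset S^n$, almost surely, for all chosen rays and all $t\in\N$,
\begin{equation}\label{frequency}
t\,\udens\{j\mid(\xi_j,\dots,\xi_{j+n-1})\in A\}\le nd\log k+e^t\rho^n(A).
\end{equation}
\end{lemma}

\begin{proof}
Denote the sum by $G_N$, and assume that $c=\int e^g\,d\rho^n$ is finite. The terms with $j$ in one residue class modulo $n$ are $Q$-independent, so H\"older's inequality gives $E_Q[e^{G_N/n}]\le c^{N/n}$. By \eqref{manytoone}, the expected number of chosen words of length $N+n-1$ with $G_N>uN$ is at most $k^{(N+n-1)d}(ce^{-u})^{N/n}$. This is summable if $u>nd\log k+\log c$, and the Borel--Cantelli lemma applies. For \eqref{frequency}, take $g=t\1_A$.
\end{proof}

\section{Porosities}\label{porosities}

We use the mean porosities of \cite{BJ}. Let $Q_j^k(x)$ be the half-open $k$-adic cube of side $k^{-j}$ that contains $x\in\R^m$. The empty set counts as an open cube of side $0$.

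\begin{definition}\label{defmean}
Let $A\subset\R^m$, let $\nu$ be a Radon measure, and let $\alpha\in[0,1]$. Denote by $\mathcal N$ the set of $j\in\N$ for which some open cube $C\subset Q_j^k(x)$ of side $\alpha k^{-j}$ misses $A$. Denote by $\mathcal N^\e$ the set of $j$ for which some such cube satisfies $\nu(C)\le\e\nu(Q_j^k(x))$. The lower and upper $\alpha$-mean porosities at $x$ are
\begin{align*}
\underline\kappa(A,x,\alpha)&=\ldens\mathcal N,&
\overline\kappa(A,x,\alpha)&=\udens\mathcal N,\\
\underline\kappa(\nu,x,\alpha)&=\lim_{\e\to0}\ldens\mathcal N^\e,&
\overline\kappa(\nu,x,\alpha)&=\lim_{\e\to0}\udens\mathcal N^\e.
\end{align*}
When the lower and upper values agree, we say that the mean porosity exists and write $\kappa$.
\end{definition}

The comparison between the set and the measure concerns the identities
\begin{equation}\label{equal}
\underline\kappa(K_\omega,x,\alpha)=\underline\kappa(\nu_\omega,x,\alpha)
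\quad\text{and}\quad
\overline\kappa(K_\omega,x,\alpha)=\overline\kappa(\nu_\omega,x,\alpha).
\end{equation}

Let $H(\omega)$ be the largest side of an open cube $C\subset[0,1]^m$ that misses $K_\omega$, and let $H^\e(\omega)$ be the largest side of one with $\nu_\omega(C)\le\e X(\omega)$. If a sequence of cubes converges, each point of the open limit cube lies in all but finitely many of them. Together with Fatou's lemma, this shows that the maxima are attained. Since the support of $\nu_\omega$ is $K_\omega$, it also shows that
\begin{equation}\label{Hlimit}
H^\e\searrow H\quad\text{as }\e\searrow0.
\end{equation}
Both functions are Borel, being suprema over rational cubes. Given a chosen ray $\eta$, write $H_j=H(\omega^{\eta|_j})$, $H^\e_j=H^\e(\omega^{\eta|_j})$ and
\[
\Delta^\e(\alpha)=\{j\in\N\mid H_j<\alpha\le H_j^\e\}.
\]

The \emph{standard ray} of $x\in[0,1)^m$ is the ray $\eta$ with $Q_j^k(x)=f_{\eta|_j}([0,1)^m)$ for all $j$. If it is chosen, then for $K_\omega$ and $\nu_\omega$ we have
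\begin{equation}\label{scales}
\mathcal N=\{j\mid H_j\ge\alpha\}\quad\text{and}\quad\mathcal N^\e=\{j\mid H_j^\e\ge\alpha\}.
\end{equation}

\begin{lemma}\label{reduction}
The following holds almost surely for all $x$ and $\alpha$. If $x\notin[0,1)^m$ or the standard ray of $x$ is not chosen, then \eqref{equal} holds. Otherwise, \eqref{equal} holds if $\lim_{\e\to0}\udens\Delta^\e(\alpha)=0$, and both identities in \eqref{equal} fail if $\lim_{\e\to0}\ldens\Delta^\e(\alpha)>0$.
\end{lemma}

\begin{proof}
In the first case, the interior of $Q_j^k(x)$ misses $K_\omega$ for large $j$, so all four quantities equal $1$. In the second case, $\mathcal N^\e$ is the disjoint union of $\mathcal N$ and $\Delta^\e(\alpha)$ by \eqref{scales}.
\end{proof}

For sets that are not built on a grid, we use the version of mean porosity proposed by Shmerkin \cite{Sh}.

\begin{definition}\label{defball}
Let $B(x,r)$ be the open Euclidean ball. Let $\por(A,x,r)$ be the supremum of those $\beta\ge0$ for which some ball $B(z,\beta r)\subset B(x,r)$ misses $A$. Define $\por(\nu,x,r,\e)$ in the same way, requiring instead that $\nu(B(z,\beta r))\le\e\nu(B(x,r))$. The \emph{Euclidean mean porosities} $\kappa^*(A,x,\alpha)$ and $\kappa^*(\nu,x,\alpha)$ are defined as in Definition~\ref{defmean}, with $\mathcal N$ and $\mathcal N^\e$ replaced by
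\[
\{u\ge0\mid\por(A,x,e^{-u})\ge\alpha\}\text{ and }\{u\ge0\mid\por(\nu,x,e^{-u},\e)\ge\alpha\},
\]
and with densities at infinity taken with respect to Lebesgue measure.
\end{definition}

\section{Vacant boxes}\label{vacant}

A \emph{box} is a product of $m$ relatively open subintervals of $[0,1]$, possibly empty. A box is \emph{vacant} if it misses $K_\omega$, and \emph{cleared} if it misses $K^n_\omega$ for some $n$. Boxes are parametrised by their endpoints, so we may speak of analytic families of boxes. Vacancy is a Borel relation between boxes and labellings. Hence the events below that assert the existence of a box are analytic, and therefore universally measurable (see \cite{Ke}).

Call an analytic family \emph{good} if, almost surely, it contains a cleared box whenever it contains a vacant one. We will prove by induction that all analytic families are good. For $0\le s\le m$, let $\mathcal C_s$ consist of the empty set and the boxes in which at most $s$ factors are half-open and all the others equal $[0,1]$. For a box $C$, put $C^\sigma=f_\sigma^{-1}(C\cap J_\sigma)$.

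\begin{lemma}\label{local}
Suppose that all analytic subfamilies of $\mathcal C_s$ are good, and let $\mathcal B$ be any analytic family of boxes. Almost surely, if there are a vacant $C\in\mathcal B$ and $n\in\N$ such that $C^\sigma\in\mathcal C_s$ for all chosen $\sigma\in I^n$, then $\mathcal B$ contains a cleared box.
\end{lemma}

\begin{proof}
Fix $n$ and $\Sigma=\{\sigma_1,\dots,\sigma_q\}\subset I^n$. Let $\mathcal B'$ consist of those $C\in\mathcal B$ with $C^\sigma\in\mathcal C_s$ for all $\sigma\in\Sigma$. For $0\le t\le q$, let $A_t$ be the event that there is $C\in\mathcal B'$ such that $C^{\sigma_i}$ is cleared for $\omega^{\sigma_i}$ when $i\le t$ and vacant for $\omega^{\sigma_i}$ when $i>t$.

Let $t\ge1$ and fix $\omega^{\sigma_i}$ for all $i\ne t$. As $C$ runs through the members of $\mathcal B'$ that meet the requirements for $i\ne t$, the boxes $C^{\sigma_t}$ form an analytic subfamily of $\mathcal C_s$. It is good, so $P(A_{t-1}\setminus A_t)=0$ by Fubini's theorem. Hence $P(A_0\setminus A_q)=0$. When $\Sigma$ is the set of chosen words of length $n$, the events $A_0$ and $A_q$ say that $\mathcal B'$ contains a vacant box and a cleared box, respectively. There are only countably many pairs $(n,\Sigma)$.
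\end{proof}

For the next two lemmas, fix $1\le s\le m$, and put $l=m-s$ and $I_s=\{0,\dots,k-1\}^s$. For $y\in(0,1]^s$, let
\[
C_y=[0,y_1)\times\dots\times[0,y_s)\times[0,1]^l.
\]
We identify $y$ with its base $k$ expansion in $I_s^\N$ that has infinitely many non-zero digits in every coordinate. The \emph{column} of $v\in I_s^n$ is the set of words in $I^n$ whose first $s$ coordinates form $v$. Let $N(v)$ be the number of chosen words in this column, and let $\Lambda_v$ be the set of all proper extensions of words in the column. Along a fixed sequence of digits, $N$ is a branching process with generating function $\psi(\theta)=(1-p+p\theta)^{k^l}$.

\begin{lemma}\label{thin}
There is $M\in\N$ such that, almost surely, every $y$ for which $C_y$ is vacant satisfies $N(y|_n)\le M$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Suppose first that $pk^l<1$. Choose $\theta>1$ with $\psi(\theta)<\theta$, and then $M$ with $c=k^s(\psi(\theta)/\theta)^M<1$. Fix $n$. For $j\ge n$, let $U_j$ be the sum of $\theta^{N(v)}$ over those $v\in I_s^j$ that satisfy $N(v|_i)>M$ for all $n\le i\le j$. Then $E_P[U_{j+1}]\le cE_P[U_j]$. Since a non-empty sum is at least $1$, almost surely some $U_j$ is an empty sum. This proves the claim.

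Suppose now that $pk^l\ge1$. For a word $v$ over $I_s$ and $i\le s$, call $(v,i)$ \emph{blocked} if there is a chosen ray whose projection to $I_s^\N$ begins with $v0$ and afterwards has non-zero digits only in the $i$th coordinate. Here $0$ is the zero letter. Since $pk^{l+1}>1$, the conditional probability given $\mathcal F_{|v|}$ that $(v,i)$ is not blocked is $\gamma^{N(v)}$ for a constant $\gamma<1$. For each non-zero $a\in I_s$, select a coordinate $i(a)$ in which $a$ is non-zero. If $y$ begins with $va$ and $(v,i(a))$ is blocked, then $C_y$ is not vacant. Indeed, no coordinate of $y$ has a terminating expansion, so the blocking ray codes a point $z$ with $z_i<y_i$ for all $i\le s$.

Call $w0^La$, where $L\ge0$ and $a\ne0$, a \emph{successor} of $w$ if $N(w0^L)>M$ and $(w0^L,i(a))$ is not blocked. This event does not depend on the labels in $\Lambda_{w0^La}$. If $C_y$ is vacant and $N(y|_j)>M$ for all $j\ge n$, then $y|_n$ starts an infinite chain of successors. It remains to exclude such chains.

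Choose $\theta\in(\gamma,1)$ with $\psi(\theta)\ne\theta$, and then $M$ so large that $2k^s\gamma^q\le|\theta^q-\psi(\theta)^q|$ for all $q>M$. Fix $w$, put $N_L=N(w0^L)$, and let $E'$ denote conditional expectation given the labels outside $\Lambda_w$. The $E'$-expectation of the number of successors of $w$ is at most
\[
k^s\sum_{L\ge0}E'\bigl[\gamma^{N_L}\1_{\{N_L>M\}}\bigr]
\le\frac12\sum_{L\ge0}E'\bigl|\theta^{N_L}-\psi(\theta)^{N_L}\bigr|\le\frac12.
\]
The last sum telescopes, because the differences all have the same sign and $E'[\psi(\theta)^{N_L}]=E'[\theta^{N_{L+1}}]$. The event that a given chain ending at $w$ is a chain of successors is determined by the labels outside $\Lambda_w$. By induction, the expected number of chains with $r$ links starting from any given word is at most $2^{-r}$. So almost surely there is no infinite chain.
\end{proof}

Emptying a column with at most $M$ chosen words has probability bounded away from zero. The difficulty is that the vacant box, and hence the column to be emptied, depends on all the labels. We overcome this by ordering the columns so that no box meets a later column.

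\begin{lemma}\label{kill}
Let $Z\subset(0,1]^s$ be analytic. Let $A$ be the event that $C_y$ is vacant for some $y\in Z$. Let $B$ be the event that there are $y\in Z$ and $j\in\N$ such that $C_y$ is vacant and $N(y|_j)=0$. Then $P(A\setminus B)=0$.
\end{lemma}

\begin{proof}
Take $M$ from Lemma~\ref{thin} and fix $n\le n'$. Let $\mathcal V$ be the random set of words $v$ with $n\le|v|\le n'$ such that $N(v)\le M$ and $N(v|_j)>M$ for $n\le j<|v|$. No member of $\mathcal V$ is a prefix of another. Call $v$ \emph{promising} if $v\in\mathcal V$ and, for some $y\in Z$ beginning with $v$, the box $C_y$ is vacant after all labels in $\Lambda_v$ are replaced by $0$.

Order $I_s$ lexicographically. Write $w<v$ if neither word is a prefix of the other and $w$ has the smaller letter at the first place where they differ. Let $A_v$ be the event that $v$ is promising and no $w<v$ is. The events $A_v$ partition the event that some word is promising.

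We claim that $A_v$ does not depend on the labels in $\Lambda_v$. This is clear for the event that $v$ is promising, and for the events $\{w\in\mathcal V\}$ with $w<v$. If $w<v$, then at the first difference some coordinate of the letter of $w$ is smaller than that of $v$. Consequently, for every $y$ beginning with $w$, the box $C_y$ is disjoint from all cubes $J_\sigma$ with $\sigma$ in the column of $v$. The labels in $\Lambda_v$ affect the limit set only inside these cubes, and the claim follows.

Given the labels outside $\Lambda_v$, on $A_v$, with probability at least $c=(1-p)^{Mk^m}$ all children of the chosen words in the column of $v$ have label $0$. In that case $B$ occurs. Hence, for $G\in\mathcal F_n$,
\[
P(B\cap G)\ge c\sum_vP(A_v\cap G).
\]
Some word is promising whenever there is $y\in Z$ such that $C_y$ is vacant and $N(y|_j)\le M$ for some $n\le j\le n'$. Letting $n'\to\infty$ and using Lemma~\ref{thin}, we get $P(B\cap G)\ge cP(A\cap G)$. This holds for all $G\in\bigcup_n\mathcal F_n$, and so for all measurable $G$. Take $G=A\setminus B$.
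\end{proof}

\begin{theorem}\label{boxes}
Let $\mathcal B$ be an analytic family of boxes. Almost surely, if $\mathcal B$ contains a vacant box, then it contains a cleared box.
\end{theorem}

\begin{proof}
We first show by induction that the analytic subfamilies of $\mathcal C_s$ are good. For $s=0$, this follows from compactness. Let $s\ge1$. Finite unions of good families are good, and the process is invariant under the symmetries of the cube. So it suffices to treat a family $\{C_y\mid y\in Z\}$ with $Z\subset(0,1]^s$ analytic.

If $\sigma\in I^n$ is not in the column of $y|_n$, then for some $i\le s$ the $i$th factor $[a,b]$ of $J_\sigma$ satisfies $y_i\le a$ or $y_i>b$. Thus $C_y^\sigma\in\mathcal C_{s-1}$. If $N(y|_n)=0$, this applies to all chosen $\sigma\in I^n$. Lemmas~\ref{kill} and \ref{local} now complete the induction.

Finally, if $C$ is any box and $k^{-n}$ is smaller than all its sides, then $C^\sigma\in\mathcal C_m$ for all $\sigma\in I^n$. The theorem follows from Lemma~\ref{local} with $s=m$.
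\end{proof}

\section{Results}\label{results}

We begin with typical points. Put
\[
\Phi(\alpha)=Q(H\ge\alpha)=E_P\bigl[X\1_{\{H\ge\alpha\}}\bigr].
\]

\begin{theorem}\label{typical}
For $P$-almost all $\omega$ and $\nu_\omega$-almost all $x$, we have
\[
\kappa(K_\omega,x,\alpha)=\kappa(\nu_\omega,x,\alpha)=\Phi(\alpha)\quad\text{for all }\alpha\in[0,1].
\]
\end{theorem}

\begin{proof}
For $Q$-almost all $(\eta,\omega)$, the ray $\eta$ is chosen and is the standard ray of $x(\eta)$. Moreover, $H_j=H\circ T^j$ and $H_j^\e=H^\e\circ T^j$. By Birkhoff's theorem, for fixed $\alpha$ and $\e$, the sets in \eqref{scales} have densities $Q(H\ge\alpha)$ and $Q(H^\e\ge\alpha)$ almost surely. Apply this to all $\e=1/n$ and all $\alpha$ in a countable dense subset of $[0,1]$ that contains $0$, $1$ and the atoms of the laws of $H$ and of every $H^{1/n}$. By monotonicity in $\alpha$, the formulae then hold for all $\alpha$ simultaneously. Finally, $Q(H^{1/n}\ge\alpha)\to\Phi(\alpha)$ by \eqref{Hlimit}.
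\end{proof}

The exceptional set $D$ of \cite{BJ} is the set of discontinuities of $\Phi$ in $(0,1)$.

\begin{theorem}\label{jumps}
If $d\le1$, then $D=\emptyset$. If $d>1$, then $D$ is the set of $k$-adic rationals in $(0,1)$.
\end{theorem}

\begin{proof}
A number $\alpha\in(0,1)$ belongs to $D$ if and only if $Q(H=\alpha)>0$. Since $H<1$ implies $X>0$ almost surely, this is equivalent to $P(H=\alpha)>0$.

By Theorem~\ref{boxes}, almost surely on $\{H\ge\alpha\}$, some open cube $C\subset[0,1]^m$ of side $\alpha$ misses some $K^n_\omega$. Let $R$ be the union of the cubes of level $n$ that meet $C$. It is a rectangle with vacant interior, and its sides are multiples of $k^{-n}$ not smaller than $\alpha$. If $\alpha$ is not $k$-adic, then $H>\alpha$. If $d\le1$, then almost surely $K_\omega$ misses the boundary of $R$ as well. So $C$ can be enlarged, and again $H>\alpha$. In both cases $\alpha\notin D$.

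For the converse, we use the construction given for $m=2$ in \cite[Proposition 4.6 and Remark 4.7]{BJ}. Let $d>1$, and let $k^r\alpha\ge2$ be an integer. With positive probability, the chosen cubes of level $r$ are exactly those not contained in $[0,\alpha]^m$, and $K_\omega$ meets every face of each of them. Every open cube in $[0,1]^m$ of side greater than $\alpha$ contains such a face, so $H=\alpha$ on this event.
\end{proof}

We turn to arbitrary points. For every $\delta>0$,
\begin{equation}\label{split}
\Delta^\e(\alpha)\subset\{j\mid H_j^\e>H_j+\delta\}\cup\{j\mid\alpha-\delta\le H_j<\alpha\},
\end{equation}
and we estimate the two sets separately. The next lemma extends \cite[Lemma 4.10]{BJ} from typical rays to all rays. Its division into two cases is taken from there.

\begin{lemma}\label{mass}
Let $\delta>0$. Almost surely, for all chosen rays,
\[
\lim_{\e\to0}\udens\{j\mid H_j^\e>H_j+\delta\}=0.
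\]
\end{lemma}

\begin{proof}
Write $X_j=X_{\eta|_j}$, and let $Y_j$ be the sum of $X_\tau$ over the chosen children $\tau\ne\eta|_j$ of $\eta|_{j-1}$. Then $k^dX_{j-1}=X_j+Y_j$, and therefore
\[
(k^d-1)\sum_{j=0}^{N-1}X_j\le X_N+\sum_{j=1}^NY_j.
\]
The variable $Y_j$ is a function of $\xi_j$ with an exponential moment. By Lemma~\ref{allrays} and \eqref{linear}, there is a constant $c$ such that, almost surely, $\udens\{j\mid X_j>M\}\le c/M$ for all chosen rays and all $M>0$.

Fix $r$ with $2k^{-r}<\delta$. Consider the words $\tau$ with $n\le|\tau|<n+r$ that begin with $\eta|_{n-1}$ but not with $\eta|_n$. Let $V_n$ be the smallest positive value of $X_\tau$ among them, or $1$ if there is none. This is a positive function of $\xi_n$. By \eqref{frequency}, almost surely, for all chosen rays,
\begin{equation}\label{smallV}
\lim_{v\to0}\udens\{n\mid V_n\le v\}=0.
\end{equation}

Let $\e<1$ and fix an integer $L>r$. Suppose that $H_j^\e>H_j+\delta$ and $X_j\le M$. Shrink a cube realising $H_j^\e$ by $k^{-r}$ on all sides. The result meets the limit set of $\omega^{\eta|_j}$, so the original cube contains a cube of level $r$ with positive mass. Thus there is a word $\tau$ of length $j+r$, beginning with $\eta|_j$, such that
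\[
0<\mu_\omega[\tau]\le\e\mu_\omega[\eta|_j]\le\e k^{-jd}M.
\]
If $\tau\ne\eta|_{j+r}$, then $V_n\le\e k^{rd}M$ for some $n\in(j,j+r]$.

If $\tau=\eta|_{j+r}$, then $Y_n>0$ for some $n\in(j,j+r]$, because $\e<1$. If also $Y_{n'}>0$ for some $n'\in(j+r,j+L]$, then $V_{n'}\le Y_{n'}\le k^{n'd}\mu_\omega[\tau]\le\e k^{Ld}M$. Otherwise, $(j,j+r]$ contains an index at which $Y$ is positive and is followed by at least $L-r$ zeros. Such indices have upper density at most $1/(L-r)$.

Altogether, the upper density in the statement is at most
\[
\frac cM+\frac r{L-r}+L\,\udens\{n\mid V_n\le\e k^{Ld}M\}.
\]
Let $\e\to0$ using \eqref{smallV}, and then let $L,M\to\infty$.
\end{proof}

The second set in \eqref{split} is studied through invariant measures, and this is where $\Pi_k$ appears. Let $U_\alpha\subset S^\N$ be the event that some open cube of side $\alpha$ in $[0,1]^m$ is cleared. Note that $U_\alpha\subset\{H\ge\alpha\}$.

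\begin{lemma}\label{invariant}
Let $\lambda$ be a $T$-invariant probability measure on $S^\N$ whose marginal on $S^n$ is absolutely continuous with respect to $\rho^n$ for every $n$. If $\alpha\in(0,1)\setminus\Pi_k$, then $\lambda(\{H\ge\alpha\}\setminus U_\alpha)=0$.
\end{lemma}

\begin{proof}
By compactness, $\{H>\alpha\}\subset U_\alpha$. So consider $(\eta,\omega)$ with $H=\alpha$. Let $C$ be a vacant open cube of side $\alpha$, and put $x=x(\eta)$.

Suppose that $x\notin\overline C$. Then $C$ misses $J_\sigma$ for some prefix $\sigma$ of $\eta$. For a fixed $\sigma\in I^n$, let $\mathcal B_\sigma$ be the family of open cubes of side $\alpha$ in $[0,1]^m\setminus J_\sigma$. The event that $\mathcal B_\sigma$ contains a vacant cube but no cleared one is $P$-null by Theorem~\ref{boxes}, and it does not depend on $\omega^\sigma$. Its intersection with $\{\eta|_n=\sigma\}$ is therefore a $\rho^n$-null event determined by the first $n$ steps, and so it is $\lambda$-null. Hence, in this case, $(\eta,\omega)\in U_\alpha$ outside a $\lambda$-null set.

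It remains to show that the case $x\in\overline C$ occurs only on a $\lambda$-null set. For $e\in\{-,+,0\}^m$, let $O_e(x)$ be the box whose $i$th factor is $(0,x_i)$, $(x_i,1)$ or $(0,1)$ according as $e_i$ is $-$, $+$ or $0$. Let $A_e$ be the event that $O_e(x)$ is vacant. The map $f_{\eta_1}$ sends $O_e(x\circ T)$ into $O_e(x)$ and $K_{\omega^{\eta_1}}$ into $K_\omega$. Thus $A_e\subset T^{-1}A_e$, and invariance gives
\begin{equation}\label{recurrence}
\lambda(T^{-n}A_e\setminus A_e)=0\quad\text{for all }n\text{ and }e.
\end{equation}
If $x\in\overline C$, let $e_i$ be $-$, $+$ or $0$ according as $x_i$ is the right endpoint, the left endpoint or an interior point of the $i$th factor of $C$. Then $C\subset O_e(x)$, and $f_{\eta|_n}(O_e(x\circ T^n))\subset C$ for large $n$. So $(\eta,\omega)\in T^{-n}A_e$ for large $n$. By \eqref{recurrence}, outside a $\lambda$-null set, the whole box $O_e(x)$ is vacant. Its shortest side then equals $H=\alpha<1$, which forces $x_i\in\{\alpha,1-\alpha\}$ for some $i$.

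Under $\lambda$, the $i$th coordinate of $\eta$ is a stationary sequence of digits. By Poincar\'e recurrence, every atom of its law is a periodic sequence. Each of $\alpha$ and $1-\alpha$ has at most two expansions, and none of them is periodic, since $\alpha\notin\Pi_k$. Hence $\lambda(x_i\in\{\alpha,1-\alpha\})=0$.
\end{proof}

\begin{lemma}\label{below}
Almost surely, for all chosen rays and all $\alpha\in(0,1)\setminus\Pi_k$,
\[
\lim_{\delta\to0}\udens\{j\mid\alpha-\delta\le H_j<\alpha\}=0.
\]
\end{lemma}

\begin{proof}
We first choose a topology. In a step $(i,\zeta)$, give each labelled word $\tau$ a second label, equal to $1$ if and only if $K_{\zeta^\tau}\ne\emptyset$. This embeds $S$ as a Borel subset in the compact, totally disconnected metrisable space $\widehat S$ of steps with two arbitrary labels on each word. Give $S^\N$ the topology induced from $\widehat S^\N$.

The set $U_\alpha$ is open, because being cleared is witnessed by finitely many labels. The function $H$ is continuous. Indeed, the set of words of length $n$ that are prefixes of chosen rays is locally constant, and it determines $H$ up to an error of $2k^{-n}$. Hence the sets
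\[
F_\delta=\{H\ge\alpha-\delta\}\setminus U_\alpha\supset\{\alpha-\delta\le H<\alpha\}
\]
are closed in $S^\N$.

The spaces $\widehat S^n$ have countably many clopen sets. Fix an $\omega$ for which \eqref{frequency} holds for all of them. Suppose that the claim fails for a ray with steps $\xi$ and some $\alpha$. Then there are $c>0$ and $N_q\to\infty$ such that the measures
\[
\lambda_q=\frac1{N_q}\sum_{j=1}^{N_q}\delta_{T^j\xi}
\]
satisfy $\lambda_q(F_{1/q})\ge c$. Let $\lambda$ be a weak limit point of $(\lambda_q)$ on $\widehat S^\N$. It is shift invariant. By \eqref{frequency}, its marginal $\lambda^{(n)}$ on $\widehat S^n$ satisfies
\[
t\lambda^{(n)}(A)\le nd\log k+e^t\rho^n(A)
\]
for all $t\in\N$ and all clopen $A$, and by approximation for all Borel $A$. Thus $\lambda^{(n)}\ll\rho^n$, and in particular $\lambda(S^\N)=1$. The closure of $F_\delta$ in $\widehat S^\N$ has $\lambda$-measure at least $c$, and it meets $S^\N$ in $F_\delta$. Letting $\delta\to0$, we get $\lambda(\{H\ge\alpha\}\setminus U_\alpha)\ge c$, contrary to Lemma~\ref{invariant}.
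\end{proof}

We can now prove the main result.

\begin{theorem}\label{everywhere}
For $P$-almost all $\omega$, we have
\[
\underline\kappa(K_\omega,x,\alpha)=\underline\kappa(\nu_\omega,x,\alpha)
\quad\text{and}\quad
\overline\kappa(K_\omega,x,\alpha)=\overline\kappa(\nu_\omega,x,\alpha)
\]
for all $x\in\R^m$ and all $\alpha\in[0,1]\setminus\Pi_k$. In particular, for these $\alpha$, the two mean porosities exist at exactly the same points and are equal there.
\end{theorem}

\begin{proof}
By Lemma~\ref{reduction}, it suffices to show that $\udens\Delta^\e(\alpha)\to0$ for all chosen rays. For $\alpha\in(0,1)\setminus\Pi_k$, this follows from \eqref{split} and Lemmas~\ref{mass} and \ref{below}, letting first $\e\to0$ and then $\delta\to0$ through the rationals. The set $\Delta^\e(0)$ is empty. So is $\Delta^\e(1)$ for $\e<1$, since the natural measure of $\omega^{\eta|_j}$ is non-zero and is carried by $(0,1)^m$.
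\end{proof}

The conclusion fails for every one of the remaining parameters.

\begin{theorem}\label{sharp}
Almost surely on $\{K_\omega\ne\emptyset\}$, for every $\alpha\in\Pi_k$, the set of $x\in K_\omega$ such that
\[
\underline\kappa(K_\omega,x,\alpha)<\underline\kappa(\nu_\omega,x,\alpha)
\quad\text{and}\quad
\overline\kappa(K_\omega,x,\alpha)<\overline\kappa(\nu_\omega,x,\alpha)
\]
has Hausdorff dimension $d$.
\end{theorem}

\begin{proof}
We construct a pattern in which one very light piece of the limit set spoils an $\alpha$-hole at many scales. Write $\alpha=a/(b-1)$ with $b=k^r$. Replacing $r$ by a multiple, we may assume that $b\alpha>2$. Let $\tau\in I^r$ be the word with $J_\tau=[\frac ab,\frac{a+1}b]^m$, and put $R=[0,\frac{a+1}b]^m$. Then $f_\tau$ fixes $(\alpha,\dots,\alpha)$, and $\frac ab<\alpha<\frac{a+1}b<1$.

Let $G$ be the event that $\tau$ is the only chosen $\sigma\in I^r$ with $J_\sigma\subset R$, while every $\sigma\in I^r$ with $J_\sigma\not\subset R$ is chosen and has $X_\sigma\ge1$. It has positive probability and does not depend on $\omega^\tau$. Let $G_L$ be the event that $\omega^{\tau^j}\in G$ for $0\le j<L$ and that $\tau^L0^r$ is chosen, where powers denote repetition. With $c=\min\{p,P(G)\}$, we have
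\[
P(G_L)=P(G)^Lp^r\ge c^{r(L+1)}.
\]

Suppose that a chosen ray begins with $w\tau^L0^r$ and that $\omega^w\in G_L$. Let $0\le j<L$ and $\omega'=\omega^{w\tau^j}$. The ray gives a point
\[
y\in K_{\omega'}\cap f_\tau^{L-j}([0,\tfrac1b]^m)\subset[\tfrac ab,\alpha)^m.
\]
Consider a cube $z+(0,\alpha)^m\subset[0,1]^m$. If $z_i<\frac ab$ for all $i$, it contains $y$. Otherwise, since $b\alpha>2$, it contains a cube of level $r$ that is not contained in $R$, and this cube meets $K_{\omega'}$. Hence $H(\omega')<\alpha$. On the other hand, a ray that is chosen for $\omega'$ and codes a point of $[0,\alpha)^m$ must begin with $\tau^{L-j}$. So
\[
\nu_{\omega'}((0,\alpha)^m)\le b^{-(L-j)d}X_{w\tau^L},\quad\text{whereas}\quad X(\omega')\ge b^{-d}.
\]
It follows that
\begin{equation}\label{spoil}
|w|+rj\in\Delta^\e(\alpha)\quad\text{whenever}\quad X_{w\tau^L}\le\e b^{(L-j-1)d}.
\end{equation}

Fix $q\in\N$. Let $\Xi$ be the set of rays of the form
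\[
\sigma_1\,\tau0^r\,\sigma_2\,\tau^20^r\,\sigma_3\,\tau^30^r\dots,\qquad\sigma_L\in I^{qL}.
\]
All of them are standard rays. Let $w_L$ be the prefix ending with $\sigma_L$. Let $\Xi_L$ be the random set of $\eta\in\Xi$ such that $w_i$ is chosen and $\omega^{w_i}\in G_i$ for all $i\le L$, and put $\Xi_\infty=\bigcap_L\Xi_L$. For $\eta\in\Xi_\infty$ and $\e>0$, the block $\tau^L$ contributes at least $L-O(\log L)$ elements to $\Delta^\e(\alpha)$, by \eqref{spoil} and \eqref{linear}. As $|w_L|\sim(q+r)L^2/2$, we get $\ldens\Delta^\e(\alpha)\ge1/(q+r)$. By Lemma~\ref{reduction}, both strict inequalities hold at $x(\eta)$.

We estimate the dimension of $\Xi_\infty$ by the usual second moment method. Fix $0<t<d$. Call the positions occupied by the words $\sigma_L$ free, and let $\phi(n)$ be the number of free positions among the first $n$. Then $\phi(n)/n\to q/(q+r)$. The event $\{\eta\in\Xi_L\}$ is an intersection of independent conditions, one for each free position and one for each block $\tau^i0^r$ up to stage $L$. Its probability $p_L$ does not depend on $\eta\in\Xi$. If the longest common prefix of $\eta,\eta'\in\Xi$ has length $n=|\eta\wedge\eta'|$, then the two rays share the conditions up to position $n$, and all other conditions are independent. Thus
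\[
P(\eta,\eta'\in\Xi_L)\le p_L^2\,p^{-\phi(n)}c^{\phi(n)-n}.
\]
Let $\pi$ be the uniform probability measure on $\Xi$, and let $\pi_L=p_L^{-1}\pi|_{\Xi_L}$. This is a measure-valued martingale, and
\[
E_P\iint k^{t|\eta\wedge\eta'|}\,d\pi_L(\eta)\,d\pi_L(\eta')\le\sum_{n\ge0}k^{tn-d\phi(n)}c^{\phi(n)-n}.
\]
The series converges if $q$ is large, since $c$ does not depend on $q$. The total masses are then bounded in $L^2$. So the almost sure weak limit of $\pi_L$ is non-zero with positive probability. It is carried by $\Xi_\infty$ and almost surely has finite $t$-energy in the metric $k^{-|\eta\wedge\eta'|}$. The map $\eta\mapsto x(\eta)$ preserves Hausdorff dimension, so $\dim_Hx(\Xi_\infty)\ge t$ with positive probability.

Almost surely on $\{K_\omega\ne\emptyset\}$, the number of chosen words of length $n$ tends to infinity. Their subtrees are independent given $\mathcal F_n$, so the construction almost surely succeeds for $\omega^\sigma$ for some chosen $\sigma$. Adding the prefix $\sigma$ changes neither dimensions nor densities. Let $t\to d$ along a sequence, and recall that $\dim_HK_\omega=d$ and that $\Pi_k$ is countable.
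\end{proof}

We conclude with random self-similar sets. Let $O\subset\R^m$ be a bounded open set and let $I$ now be any finite alphabet. Consider a random family $(f_i)_{i\in I_0}$ of similarities, indexed by a random set $I_0\subset I$ with $E_P[\card I_0]>1$. Assume that the ratios $r_i$ lie in a fixed compact subinterval of $(0,1)$ and that the sets $f_i(O)$ are disjoint subsets of $O$. Attach independent copies of this family to all words. This defines chosen words $\sigma$, composed maps $f_\sigma$ with ratios $r_\sigma$, and the limit set
\[
K_\omega=\bigcap_n\ \bigcup_{\sigma\in I^n\text{ chosen}}f_\sigma(\overline O).
\]
Let $d$ solve $E_P[\sum_ir_i^d]=1$. Define $X$, $\mu_\omega$, $\nu_\omega$ and $Q$ as in Section~\ref{perco}, giving a chosen word the weight $r_\sigma^d$ in place of $k^{-|\sigma|d}$. By \cite{MW}, $X$ has mean $1$ and is almost surely positive on $\{K_\omega\ne\emptyset\}$, so the support of $\nu_\omega$ is $K_\omega$. Include in the $j$th step the family attached to $\eta|_{j-1}$. The calculation of Section~\ref{perco} again shows that the steps are independent and identically distributed under $Q$, so $Q$ is $T$-invariant and ergodic.

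\begin{theorem}\label{selfsimilar}
Assume the strong open set condition $P(K_\omega\cap O\ne\emptyset)>0$. There is a deterministic function $\Phi^*$ such that, for $P$-almost all $\omega$ and $\nu_\omega$-almost all $x$,
\[
\kappa^*(K_\omega,x,\alpha)=\kappa^*(\nu_\omega,x,\alpha)=\Phi^*(\alpha)\quad\text{for all }\alpha\in[0,1].
\]
In particular, this holds for Mandelbrot percolation, with $O=(0,1)^m$.
\end{theorem}

\begin{proof}
Let $x$ be the point coded by $\eta$. The event $\{x\in O\}$ has positive $Q$-measure and contains its preimage under $T$, so it has measure $1$. Hence the numbers
\[
t_n=-\log\dist\bigl(x,\R^m\setminus f_{\eta|_n}(O)\bigr)=-\log r_{\eta|_n}+t_0\circ T^n
\]
are almost surely finite. They are non-decreasing, and $t_{n+1}-t_n=(t_1-t_0)\circ T^n$. By Birkhoff's theorem, $t_n/n\to E_Q[t_1-t_0]\in[0,\infty]$ almost surely. By the displayed formula, $t_n/n$ tends in probability to $\chi=E_Q[-\log r_{\eta|_1}]$. So $E_Q[t_1-t_0]=\chi\in(0,\infty)$, and the function
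\[
g_\alpha=\int_{t_0}^{t_1}\1_{\{\por(K_\omega,x,e^{-u})\ge\alpha\}}\,du
\]
is $Q$-integrable. So is the function $g_\alpha^\e$, defined in the same way with $\por(\nu_\omega,x,e^{-u},\e)$.

For $u\ge t_n$, the ball $B(x,e^{-u})$ lies in $f_{\eta|_n}(O)$. In this open set, $K_\omega$ and $\nu_\omega$ agree with the images under $f_{\eta|_n}$ of the limit set of $\omega^{\eta|_n}$ and of a multiple of its natural measure. Hence the corresponding integrals over $[t_n,t_{n+1}]$ equal $g_\alpha\circ T^n$ and $g_\alpha^\e\circ T^n$. Since $t_n/n\to\chi$, Birkhoff's theorem shows that the two sets in Definition~\ref{defball} have densities $E_Q[g_\alpha]/\chi$ and $E_Q[g_\alpha^\e]/\chi$. As in the proof of Theorem~\ref{typical}, this holds almost surely for all $\alpha$ and all $\e=1/n$ simultaneously.

The argument for \eqref{Hlimit} gives $\por(\nu_\omega,x,r,\e)\searrow\por(K_\omega,x,r)$ as $\e\searrow0$. Thus $g_\alpha^\e\searrow g_\alpha$, and dominated convergence proves the claim with $\Phi^*(\alpha)=E_Q[g_\alpha]/\chi$.
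\end{proof}

\end{document}
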